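# Zariski pairs of ten lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit two real arrangements of ten lines that have the same combinatorics and non-homeomorphic complements in $\mathbb P^2$. There is no Zariski pair of fewer lines, and the smallest known ones had eleven, so this determines the minimum. We also prove that the two Falk–Sturmfels arrangements of nine lines have different ordered topology. This completes the topological classification of ordered arrangements of at most nine lines. The difference is read from a conic that passes through five singular points and is not part of the arrangement. A cyclic cover of geometric genus zero forces homeomorphisms to respect this conic homologically.

---

This paper is about the two arrangements of ten lines

$$xyz\,(x-z)(y-z)(x+y-z)(x-\gamma y)(x-\gamma y+\gamma z)\bigl(x+y-(\gamma+1)z\bigr)(x-5z)=0,\qquad \gamma=\frac{1\pm\sqrt5}{2}.\tag{$*$}$$

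They are Galois conjugate, so they have the same combinatorics. We will show that their complements in the complex projective plane are not homeomorphic. In particular they form a Zariski pair in the sense of [A1].

The first Zariski pair of line arrangements, due to Rybnikov [Ry], has thirteen lines. Artal, Carmona, Cogolludo and Marco [ACCM] found one with eleven. Guerville-Ballé [G2] found pairs of eleven lines with non-homeomorphic complements, and even with non-isomorphic fundamental groups. In the other direction, Nazir and Yoshinaga [NY] and Ye [Y] proved that there is no Zariski pair of at most nine lines.

The case of ten lines was left open – cf. [Y, §4] and the introduction of [G2]. Many candidates are known [ATY], [ACTY], and some have been discarded [Am et al.]. The pair $(*)$ is the candidate proposed in [NY, Example 5.5]. As far as we know, none had been shown to be a Zariski pair.

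Our point of departure is the paper of Artal, Carmona, Cogolludo and Tokunaga [ACCT]. There, two sextics are distinguished by a line through their singular points that is not a component, and the Néron–Severi lattice of a double plane turns this special position into a topological statement. The auxiliary line exists for only one of their two sextics. For conjugate curves this cannot happen, since every auxiliary curve of one has a conjugate for the other. One has to compare instead how the two auxiliary curves split in a cover. We do so in three steps.

– *A conic in special position.* The first nine lines of $(*)$ form a Falk–Sturmfels arrangement. We take a cyclic cover of degree five branched along eight of them. The ninth line and a conic through five singular points both split in this cover. The twisted intersection number of their lifts has modulus $(\sqrt5-1)/2$ for one arrangement and $(\sqrt5+1)/2$ for the other. Numbers of this kind appear in Artal's twisted intersection form [A2], in the $\mathcal I$-invariant [AFG], and in the splitting invariants of Bannai [B] and Shirane [Sh]. They distinguish the arrangements once the conic is added to them.

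– *Removal of the conic.* This is the main point. A homeomorphism has no reason to preserve the conic. However, the cover has geometric genus zero, so its twisted intersection form is definite at every complex place. In such a form, a vector of square $-1$ is determined up to a root of unity by its reduction modulo $1-e^{2\pi i/5}$, and this reduction is combinatorial. The closest precedent is Shimada's work on sextics, where lattices of the double plane separate conjugate curves [S1] and control auxiliary splitting curves [S2].

– *Passage to the complement.* As in [JY] and [G2], Waldhausen's theorems recover the curves at infinity from the complement. As in [ACCM], one further line destroys the symmetry that would exchange the two realizations.

Our results concern homeomorphism types. We do not decide whether the two fundamental groups of $(*)$ are isomorphic.

The arrangements are defined in §1, where the main theorem is stated. In §2 we extend homeomorphisms of complements, up to homotopy, across the curves at infinity. In §3 we prove the rigidity of exceptional curves in definite covers, which is not specific to lines. The conic is studied in §4, and the main theorem is proved in §5. Consequences for the classification are drawn in §6. No computer calculation is used.

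## §1.- Definition of the arrangements

Let $\mathcal A$ be a finite set of lines in $\mathbb P^2$. We also write $\mathcal A$ for their union, and $M(\mathcal A)$ for its complement. A point is *singular* if it lies on at least two lines, and *multiple* if it lies on at least three.

An arrangement is *ordered* if its lines are labelled. An *ordered homeomorphism* between two ordered arrangements is a homeomorphism of $\mathbb P^2$ carrying each line onto the line with the same label. No condition on orientations is imposed. Two ordered arrangements are *lattice isotopic* if they are joined by a path of arrangements with constant combinatorics.

Put $\zeta=e^{2\pi i/5}$, except in §3, where $5$ is replaced by any prime. Indices of lines are read modulo $5$.

**Example 1.1.** Let $\epsilon$ be a primitive fifth root of unity, and set
$$\ell_j=x-\epsilon^jy+\epsilon^{2j}z,\qquad v_j=x-\epsilon^jz .$$
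The ordered arrangement $\mathcal F_\epsilon$ consists of the nine lines
$$H_j:\ \ell_j=0\quad(j=0,1,2,3,4),\qquad V_j:\ v_j=0\quad(j=1,2,3,4).$$
For $i\ne j$, the lines $H_i$ and $H_j$ meet at $P_{ij}=[\epsilon^{i+j}:\epsilon^i+\epsilon^j:1]$, and these ten points are distinct. The singular points are therefore the following.

P1. One quadruple point $O=[0:1:0]$, on $V_1,V_2,V_3,V_4$.

P2. Eight triple points $P_{ij}=H_i\cap H_j\cap V_{i+j}$, where $i\neq j$ and $i+j\ne0$.

P3. Six double points: $P_{14}$, $P_{23}$, and $H_j\cap V_{2j}$ for $j\ne0$.

The line $H_0$ contains four multiple points, and every other line contains three. The union of the nine lines does not depend on $\epsilon$. Only the labels do.

The next lemma is known – cf. [NY, Example 5.2], [Am et al.]. Its proof identifies $\mathcal F_\zeta$ and $\mathcal F_{\zeta^2}$ with the Falk–Sturmfels arrangements in their usual coordinates.

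**Lemma 1.2.**

(i) *The automorphisms of the combinatorics P1–P3 are the maps $H_j\mapsto H_{aj}$, $V_j\mapsto V_{aj}$, with $a\in(\mathbb Z/5)^*$.*

(ii) *Every ordered arrangement with this combinatorics is projectively equivalent to exactly one of $\mathcal F_\zeta$ and $\mathcal F_{\zeta^2}$.*

*Proof.* (i) An automorphism fixes $O$ and $H_0$. By the triple points $P_{0j}$, it permutes the indices of $H_1,\dots,H_4$ and of $V_1,\dots,V_4$ by the same permutation $s$. By P3 we have $s(2j)=2s(j)$. Since $2$ generates $(\mathbb Z/5)^*$, the permutation $s$ is multiplication by $s(1)$. Conversely, multiplications preserve P1–P3.

(ii) No three of $V_1,H_2,H_0,V_3$ are concurrent, so we may take their equations to be $x=0$, $y=0$, $z=0$ and $x+y=z$. The incidences then give successively
$$H_1:\ x=z,\quad V_2:\ y=z,\quad H_4:\ x=\gamma y,\quad V_4:\ x=\gamma(y-z),\quad H_3:\ x+y=(\gamma+1)z$$
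for some $\gamma$. The last incidence, $P_{13}\in V_4$, reads $\gamma^2=\gamma+1$. So there are at most two projective classes.

In $\mathcal F_\epsilon$, the cross-ratio of $V_1,\dots,V_4$ is
$$\frac{(\epsilon-\epsilon^3)(\epsilon^2-\epsilon^4)}{(\epsilon-\epsilon^4)(\epsilon^2-\epsilon^3)}=-(\epsilon^2+\epsilon^3).$$
It takes different values at $\zeta$ and $\zeta^2$, so both classes occur. $\square$

**Example 1.3.** Let $\mathcal A_\epsilon=\mathcal F_\epsilon\cup\{N\}$, where $N$ is any line through $P_{01}$ that contains no other singular point of $\mathcal F_\epsilon$.

In the coordinates of the last proof, $P_{01}=[0:1:0]$. The singular points in the chart $z=1$ have abscissae in $\{0,1,\pm\gamma,\gamma\pm1\}$. Hence $x=5z$ is an admissible choice for $N$. The two arrangements $(*)$ are thus, in some order, of the form $\mathcal A_\zeta$ and $\mathcal A_{\zeta^2}$.

**Main theorem 1.4.**

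(1) *There is no ordered homeomorphism between the nine-line arrangements $\mathcal F_\zeta$ and $\mathcal F_{\zeta^2}$.*

(2) *The complements of the ten-line arrangements $\mathcal A_\zeta$ and $\mathcal A_{\zeta^2}$ are not homeomorphic.*

(3) *A Zariski pair of $n$ lines exists if and only if $n\ge10$.*

## §2.- Some facts about homeomorphisms of complements

In this section each of $\mathcal A$ and $\mathcal A'$ contains a Falk–Sturmfels arrangement. Objects attached to $\mathcal A'$ carry a prime. The arguments are standard – cf. [G2, §2] – but we need a precise form of their conclusion.

Let $\widehat S$ be the blow-up of $\mathbb P^2$ at the multiple points of $\mathcal A$. Let $D=\bigcup D_i$ be the reduced total transform of $\mathcal A$. It is a connected simple normal crossing divisor with rational components.

Each $D_i$ meets the rest of $D$ in at least three points. This is clear for the exceptional curves and for the nine Falk–Sturmfels lines. Any other line meets those nine in at least three points, because no point lies on more than four of them.

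Let $T$ be a closed regular neighbourhood of $D$, and let $X$ be the closure of $\widehat S\setminus T$. Then $M(\mathcal A)$ is $X$ with an open collar attached. Write $\Delta$ for the closed unit disk, and $F_i$ for $D_i$ minus small open disks around its crossing points.

The space $T$ is a plumbing. It is the union of the products $F_i\times\Delta$ and of one bidisk $\Delta\times\Delta$ for each crossing point. Its boundary $\partial T=\partial X$ is the union of the pieces $F_i\times S^1$, glued along the tori $S^1\times S^1$ of the bidisks. On each such torus, the two factors are the fibres of the two adjacent pieces. The oriented fibre $\mu_i$ of $F_i\times S^1$ is the meridian of $D_i$.

**Proposition 2.1.** *Let $h:M(\mathcal A)\to M(\mathcal A')$ be a homeomorphism. There is a continuous map $f:\widehat S\to\widehat S'$ with the following properties.*

(a) *It restricts to a homeomorphism $(T,D)\to(T',D')$, and to a homotopy equivalence $X\to X'$ in the homotopy class determined by $h$.*

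(b) *It is a homotopy equivalence of degree one.*

(c) *Write $D_i'=f(D_i)$. There is a sign $\eta$, independent of $i$, such that $f_*[D_i]=\eta[D_i']$ and $f_*\mu_i=\eta\mu_i'$.*

*Proof.* The collar neighbourhoods of the end of $M(\mathcal A)$ can be interlaced with the preimages under $h$ of those of $M(\mathcal A')$. In such a chain, the composite of any two consecutive inclusions is a homotopy equivalence. Hence so is each inclusion. Therefore $h$ gives a homotopy equivalence of pairs $(X,\partial X)\to(X',\partial X')$. Call $g$ its restriction to the boundary. By homotopy extension, we are free to change $g$ by a homotopy.

Each $F_i$ has at least three boundary circles, and the fibres of adjacent pieces are not homotopic in their common torus. So $\partial X$ is a Haken manifold, and the pieces form its canonical torus decomposition. The same holds for $\partial X'$. We use two theorems of Waldhausen:

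– a homotopy equivalence between closed orientable Haken manifolds is homotopic to a homeomorphism [W2, Corollary 6.5];

– a homeomorphism between graph manifolds of the above kind can be isotoped to carry pieces onto pieces [W1, Satz 10.1].

We may thus assume that $g$ is a homeomorphism carrying pieces onto pieces.

The fibre generates the centre of $\pi_1(F_i\times S^1)$, so $g$ preserves the classes of the fibres up to sign. After a further isotopy, $g$ has the form $(u,v)\mapsto(u^{\pm1},v^{\pm1})$ on each gluing torus, with the factors suitably ordered.

On the piece $F_i\times S^1$, write $g(q,1)=(g_i(q),\theta_i(q))$. Consider the map
$$(q,u)\longmapsto\bigl(g_i(q),\ \theta_i(q)\,u^{\pm1}\bigr),\tag{2.1}$$
where the sign is that of the action of $g$ on the centre. It agrees with $g$ on $(F_i\times\{1\})\cup(\partial F_i\times S^1)$. The piece is obtained from this subspace by attaching cells of dimension at least two, and the target piece is aspherical. Hence $g$ is homotopic to (2.1) relative to the boundary.

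The map $g_i:F_i\to F_i'$ is an isomorphism on fundamental groups and a homeomorphism on boundaries. By Nielsen's theorem, it is homotopic to a homeomorphism relative to the boundary. So we may assume that $g$ is given by (2.1) on every piece, with $g_i$ a homeomorphism.

Now read $u^{-1}$ as $\bar u$ and $v^{-1}$ as $\bar v$. The same formulas extend $g$ over the products $F_i\times\Delta$ and over the bidisks, compatibly on their intersections. This proves (a).

By the gluing theorem for homotopy equivalences, $f$ is a homotopy equivalence. Both surfaces have $b_2^+=1<b_2^-$, so its degree is $+1$. This proves (b).

In particular $f|_T$ preserves the orientation. It therefore multiplies $[D_i]$ and $\mu_i$ by the same sign $\eta_i$. If $D_i$ meets $D_j$, then $1=D_i\cdot D_j=\eta_i\eta_j$. Since $D$ is connected, (c) follows. $\square$

**Definition 2.2.** We say that $h$ *respects lines* if there is a bijection $L\mapsto L'$ from $\mathcal A$ to $\mathcal A'$ such that $h_*\mu_L=\pm\mu_{L'}$ in $H_1(M(\mathcal A');\mathbb Z)$.

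**Lemma 2.3.**

(i) *If $h$ respects lines, then $f$ carries the strict transform of each $L$ onto that of $L'$. The bijection $L\mapsto L'$ is an isomorphism of combinatorics, and $f$ matches the exceptional curves over corresponding points.*

(ii) *The restriction of a homeomorphism $(\mathbb P^2,\mathcal A)\to(\mathbb P^2,\mathcal A')$ respects lines, with $L'$ the image of $L$.*

(iii) *Suppose that no line of $\mathcal A$ or $\mathcal A'$ contains exactly two multiple points. Then every homeomorphism of the complements respects lines.*

*Proof.* (i) The group $H_1(M(\mathcal A');\mathbb Z)$ is generated by the meridians of the lines, with the single relation that their sum is zero. The meridian of the exceptional curve over a point $P$ is the sum of the meridians of the lines through $P$. At least three lines pass through $P$, and at least five do not.

So the strict transform of $L'$ is the only component of $D'$ whose meridian is $\pm\mu_{L'}$. By Proposition 2.1(c), it is the image of the strict transform of $L$. The remaining assertions follow because $f:D\to D'$ is a homeomorphism.

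(ii) By duality, $H_1(M(\mathcal A))\cong H^3(\mathbb P^2,\mathcal A)$ is the cokernel of $H^2(\mathbb P^2)\to H^2(\mathcal A)=\bigoplus_LH^2(L)$. The meridian $\mu_L$ corresponds to a generator of $H^2(L)$. This description is natural, up to sign, under homeomorphisms of pairs.

(iii) A line with $r$ multiple points has a strict transform of self-intersection $1-r$. Under the hypothesis, the exceptional curves are exactly the components of self-intersection $-1$. By Proposition 2.1, $f$ preserves self-intersections and carries meridians to meridians up to sign. $\square$

## §3.- Exceptional curves in definite cyclic covers

In this section $p$ is a prime and $\zeta=e^{2\pi i/p}$. Let $Y$ be a smooth connected quasi-projective surface. Let $\pi:\widetilde Y\to Y$ be a connected unramified cyclic cover of degree $p$, with a chosen generator $\tau$ of its deck group.

For $\alpha,\beta\in H_2(\widetilde Y;\mathbb Z)$, the *twisted intersection number* is
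$$\langle\alpha,\beta\rangle=\sum_{k=0}^{p-1}(\alpha\cdot\tau^k\beta)\,\zeta^k\ \in\ \mathbb Z[\zeta].$$
Replacing $\alpha$ or $\beta$ by a translate under $\tau$ does not change its modulus. Since $\sum_k\alpha\cdot\tau^k\beta=\pi_*\alpha\cdot\pi_*\beta$, we have
$$\langle\alpha,\beta\rangle\equiv\pi_*\alpha\cdot\pi_*\beta\qquad\text{in }\ \mathbb Z[\zeta]/(1-\zeta)=\mathbb Z/p.\tag{3.1}$$

**Definition 3.1.** The cover is *definite* if the intersection form of $H_2(\widetilde Y;\mathbb R)$ is negative semidefinite on the kernel $W$ of $1+\tau+\dots+\tau^{p-1}$.

**Lemma 3.2.** *The cover is definite if a smooth projective model of $\widetilde Y$ has geometric genus zero. This is the case if $Y$ contains an effective divisor $G$ with compact support such that $K_Y\cdot G<0$ and $G\cdot G_i\ge0$ for every component $G_i$ of $G$.*

*Proof.* Choose a smooth projective compactification $Z$ of $\widetilde Y$ to which $\tau$ extends. If $p_g(Z)=0$, then $b_2^+(Z)=1$. The sum of the translates of an ample class is invariant and has positive square, so its orthogonal complement is negative definite. The map $H_2(\widetilde Y;\mathbb R)\to H_2(Z;\mathbb R)$ is equivariant and preserves intersection numbers. It sends $W$ into that orthogonal complement. This proves the first assertion.

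Given $G$, the divisor $\pi^*G$ is effective on $Z$ and meets each of its own components non-negatively. It is therefore nef. As $\pi$ is unramified, $K_Z\cdot\pi^*G=p\,K_Y\cdot G<0$. Hence $K_Z$ is not effective. $\square$

**Proposition 3.3.** *Suppose that the cover is definite. Let $\alpha,\alpha'\in H_2(\widetilde Y;\mathbb Z)$ satisfy*
$$\langle\alpha,\alpha\rangle=\langle\alpha',\alpha'\rangle=-1,\qquad \pi_*\alpha\cdot\pi_*\alpha'\not\equiv0\pmod p.$$
*Then $|\langle\alpha,\beta\rangle|=|\langle\alpha',\beta\rangle|$ for every $\beta\in H_2(\widetilde Y;\mathbb Z)$.*

*Proof.* Extend the intersection form to a Hermitian form $(\ ,\ )$ on $W\otimes\mathbb C$, linear in the first variable. It is negative semidefinite.

Let $\xi$ be a primitive $p$-th root of unity, and let $\iota_\xi$ be the embedding of $\mathbb Z[\zeta]$ that sends $\zeta$ to $\xi$. For an integral class $\beta$, put $\beta_\xi=\sum_k\xi^{-k}\tau^k\beta\in W\otimes\mathbb C$. Expanding, one finds
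$$(\beta_\xi,\beta'_\xi)=p\;\iota_\xi\langle\beta,\beta'\rangle .$$

Let $u=\langle\alpha',\alpha\rangle$. The Cauchy–Schwarz inequality gives $|\iota_\xi(u)|\le1$ for every $\xi$. By (3.1) we have $u\ne0$, so $\prod_\xi\iota_\xi(u)$ is a non-zero integer. Therefore $|\iota_\xi(u)|=1$ for every $\xi$, and in particular $|u|=1$.

The vector $\alpha'_\zeta+u\,\alpha_\zeta$ then has square $p(-1+2|u|^2-|u|^2)=0$. In a semidefinite space, an isotropic vector is orthogonal to every vector. Pairing with $\beta_\zeta$ gives $\langle\alpha',\beta\rangle=-u\langle\alpha,\beta\rangle$. $\square$

Let $C\subset Y$ be an exceptional curve, that is, a smooth compact rational curve with $C^2=-1$. It is simply connected, so its preimage consists of $p$ disjoint copies of it. Any one of them, $\widetilde C$, satisfies $\langle\widetilde C,\widetilde C\rangle=-1$.

**Theorem 3.4.** *Let $\widetilde Y\to Y$ and $\widetilde Y'\to Y'$ be covers as above, the second one definite. Let $f:Y\to Y'$ be a homotopy equivalence which is a proper map of degree one. Assume that it has a lift $\tilde f$ with $\tilde f\tau=\tau'^{\,\pm1}\tilde f$. Let $C\subset Y$ and $C'\subset Y'$ be exceptional curves with $f_*[C]\cdot[C']\not\equiv0\pmod p$. Then*
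$$|\langle\widetilde C,\beta\rangle|=|\langle\widetilde C',\tilde f_*\beta\rangle|\qquad\text{for every }\beta\in H_2(\widetilde Y;\mathbb Z).$$

Note that $f$ is not required to carry $C$ to $C'$.

*Proof.* The lift $\tilde f$ is also a homotopy equivalence and a proper map of degree one. Under Poincaré duality $H^2_c\cong H_2$, the map $\tilde f^*$ is a right inverse of the isomorphism $\tilde f_*$, hence its inverse. It follows that $\tilde f_*$ preserves intersection numbers. So it preserves or conjugates twisted intersection numbers, according to the sign in $\tau'^{\,\pm1}$.

In particular $\tilde f_*[\widetilde C]$ has twisted square $-1$, and it projects to $f_*[C]$. Apply Proposition 3.3 to $\tilde f_*[\widetilde C]$ and $[\widetilde C']$:
$$|\langle\widetilde C,\beta\rangle|=|\langle\tilde f_*\widetilde C,\tilde f_*\beta\rangle|=|\langle\widetilde C',\tilde f_*\beta\rangle|.\qquad\square$$

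## §4.- Computation of the twisted intersection number for $\mathcal F_\epsilon$

Again $p=5$. Let $S_\epsilon$ be the blow-up of $\mathbb P^2$ at the nine multiple points of $\mathcal F_\epsilon$. Write $E_O$ and $E_{ij}$ for the exceptional curves, and $\Lambda$ for the pull-back of the class of a line.

Let $B$ be the union of the strict transforms of the eight lines other than $H_0$, and put $Y_\epsilon=S_\epsilon\setminus B$. Consider the rational function
$$\Psi=\prod_{j=1}^4\Bigl(\frac{\ell_j}{v_j}\Bigr)^{j}.$$
Its order along $E_O$ is $-10$. Its order along $E_{ij}$ is congruent to $i+j-(i+j)=0$ modulo $5$.

Hence the normalization of $Y_\epsilon$ in the extension $w^5=\Psi$ is a connected unramified cyclic cover $\widetilde Y_\epsilon\to Y_\epsilon$. We choose the generator $\tau:w\mapsto\zeta w$. The monodromy is
$$\mu_{H_j}\longmapsto\tau^{j},\qquad\mu_{V_j}\longmapsto\tau^{-j}\qquad(j=1,2,3,4).\tag{4.1}$$
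These formulas do not involve $\epsilon$. They determine the cover, since $S_\epsilon$ is simply connected and so these meridians generate $H_1(Y_\epsilon;\mathbb Z)$.

We now describe two compact rational curves in $Y_\epsilon$, working in the chart $z=1$.

**The line.** The line $H_0$ is $y=x+1$. It meets the other eight lines only at the four points $P_{0j}$. So its strict transform $R$ lies in $Y_\epsilon$, and
$$[R]=\Lambda-E_{01}-E_{02}-E_{03}-E_{04},\qquad R^2=-3.$$
On $H_0$ we have $\ell_j=(1-\epsilon^j)(x-\epsilon^j)$. Thus $\Psi$ is constant there:
$$\Psi|_{H_0}=\prod_{j=1}^4(1-\epsilon^j)^j.\tag{4.2}$$

**The conic.** Consider the smooth conic
$$xy+yz+zx=0,\qquad\text{that is,}\qquad y=-\frac{x}{1+x}.$$
It passes through $O$. For $j\ne0$ we have $1+\epsilon^j+\epsilon^{2j}=-\epsilon^{3j}-\epsilon^{4j}$, so on the conic
$$\ell_j=\frac{x^2+(1+\epsilon^j+\epsilon^{2j})x+\epsilon^{2j}}{1+x}=\frac{(x-\epsilon^{3j})(x-\epsilon^{4j})}{1+x}.\tag{4.3}$$

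Therefore the conic meets $H_j$ at the two triple points $P_{j,2j}$ and $P_{j,3j}$. It meets $V_j$ at $O$ and $P_{2j,4j}$. By Bézout's theorem these intersections are transversal, and there are no others.

The conic meets $H_0$ at the two points $q_1,q_2$ where $x^2+3x+1=0$. Neither is a singular point of $\mathcal F_\epsilon$. So its strict transform $C$ lies in $Y_\epsilon$, and
$$[C]=2\Lambda-E_O-E_{12}-E_{13}-E_{24}-E_{34},\qquad C^2=-1,\qquad C\cdot R=2.\tag{4.4}$$

**Lemma 4.1.** *The cover $\widetilde Y_\epsilon\to Y_\epsilon$ is definite.*

*Proof.* Take $G=2C+R$. Then $G\cdot C=0$ and $G\cdot R=1$. By adjunction $K\cdot C=-1$ and $K\cdot R=1$, so $K\cdot G=-1$. Lemma 3.2 applies. $\square$

**Proposition 4.2.** *For any lifts $\widetilde C$ and $\widetilde R$,*
$$|\langle\widetilde C,\widetilde R\rangle|=|1+\epsilon^3|=\begin{cases}\dfrac{\sqrt5-1}{2}&\text{if }\epsilon=\zeta^{\pm1},\\[2mm]\dfrac{\sqrt5+1}{2}&\text{if }\epsilon=\zeta^{\pm2}.\end{cases}$$

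*Proof.* Substitute (4.3) in $\Psi$. The denominator is $(1+x)^{10}$, and the other factors appear with the following exponents.

| Factor | From the $\ell_j$ | From the $v_j$ | Total |
|---|---|---|---|
| $x-\epsilon$ | $2+4$ | $-1$ | $5$ |
| $x-\epsilon^2$ | $3+4$ | $-2$ | $5$ |
| $x-\epsilon^3$ | $1+2$ | $-3$ | $0$ |
| $x-\epsilon^4$ | $1+3$ | $-4$ | $0$ |

Thus $\Psi|_C=\psi^5$, where
$$\psi=\frac{(x-\epsilon)(x-\epsilon^2)}{(1+x)^2}.$$

Take for $\widetilde C$ the lift $w=\psi$. Take for $\widetilde R$ the lift $w=\kappa$, where $\kappa$ is a fifth root of the constant (4.2). Over $q_i$, the curve $\widetilde C$ meets exactly one translate $\tau^{k_i}\widetilde R$, and it does so transversally. The exponent is given by $\psi(q_i)=\zeta^{k_i}\kappa$. Hence
$$|\langle\widetilde C,\widetilde R\rangle|=|\zeta^{k_1}+\zeta^{k_2}|=\Bigl|1+\frac{\psi(q_2)}{\psi(q_1)}\Bigr|.$$

The abscissae of $q_1$ and $q_2$ are
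$$x_1=\epsilon+\epsilon^4-1,\qquad x_2=\epsilon^2+\epsilon^3-1=1/x_1.$$
At both points $(1+x)^2=-x$, so that $-\psi=x-\epsilon-\epsilon^2+\epsilon^3/x$. This gives
$$-\psi(q_1)=\epsilon-\epsilon^2-\epsilon^3+\epsilon^4,\qquad-\psi(q_2)=-1-\epsilon+\epsilon^2+\epsilon^4.$$
The second number is $\epsilon^3$ times the first. $\square$

**Remark 4.3.** The curve $B$ consists of two chains of four $(-2)$-curves, namely $V_2,H_1,H_4,V_3$ and $V_4,H_2,H_3,V_1$. Contracting $C$ gives a weak del Pezzo surface of degree one, on which $R$ becomes a nodal anticanonical curve. Blowing up the base point of the anticanonical pencil gives the extremal rational elliptic surface $X_{5511}$ of [MP]. This surface is related to our arrangements much as $X_{8211}$ and $X_{211}$ are to the sextics of [ACCT]. We do not use this description.

## §5.- From nine to ten lines

We first prove that the type of a Falk–Sturmfels subarrangement is detected by the complement of any arrangement containing it.

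**Theorem 5.1.** *Let $\mathcal A\supset\mathcal F_\epsilon$ and $\mathcal A'\supset\mathcal F_{\epsilon'}$ be line arrangements, and let $h:M(\mathcal A)\to M(\mathcal A')$ be a homeomorphism that respects lines. Assume that the associated bijection carries each line of $\mathcal F_\epsilon$ to the line of $\mathcal F_{\epsilon'}$ with the same label. Then $\epsilon'=\epsilon^{\pm1}$.*

*Proof.* Take the map $\widehat S\to\widehat S'$ of Proposition 2.1, with its sign $\eta$. The surfaces $S_\epsilon$ and $S_{\epsilon'}$ are obtained by collapsing the exceptional curves that do not lie over the nine multiple points of the subarrangement. By Lemma 2.3(i), the map descends to a map $f:S_\epsilon\to S_{\epsilon'}$.

This map is still a homeomorphism between the images of $T$ and $T'$, and a homotopy equivalence from $X$ to $X'$. It satisfies $f^{-1}(B')=B$. Its restriction $Y_\epsilon\to Y_{\epsilon'}$ is therefore proper and of degree one. By the gluing theorem, this restriction is a homotopy equivalence.

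By Proposition 2.1(c), $f$ multiplies all the meridians of $B$ by $\eta$. In view of (4.1), it has a lift $\tilde f:\widetilde Y_\epsilon\to\widetilde Y_{\epsilon'}$ with $\tilde f\tau=\tau'^{\,\eta}\tilde f$. Since $f$ maps $R$ homeomorphically onto $R'$, we have $\tilde f_*[\widetilde R]=\eta[\widetilde R']$ for a suitable lift $\widetilde R'$.

The classes of $R$ and of the nine exceptional curves form a basis of $H_2(S_\epsilon;\mathbb Z)$. The map $f_*$ sends each of them to $\eta$ times its counterpart. By (4.4) it follows that $f_*[C]=\eta[C']$ in $H_2(S_{\epsilon'};\mathbb Z)$. Intersection numbers of compact cycles in $Y_{\epsilon'}$ can be computed in $S_{\epsilon'}$, so
$$f_*[C]\cdot[C']=-\eta\not\equiv0\pmod5.$$

The covers are definite by Lemma 4.1. Theorem 3.4, with $\beta=[\widetilde R]$, now gives
$$|\langle\widetilde C,\widetilde R\rangle|=|\langle\widetilde C',\widetilde R'\rangle|.$$
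By Proposition 4.2 this means $\epsilon'=\epsilon^{\pm1}$. $\square$

For the minimality statements we use two published results.

– **Isotopy theorem** [Ra]. Lattice isotopic ordered arrangements are related by an ordered homeomorphism.

– **Classification up to nine lines** [NY], [Y, §3]. Consider the space of ordered realizations of the combinatorics of an arrangement of at most nine lines. One of the following holds:

1. The space is irreducible.
2. It consists of two disjoint irreducible components exchanged by complex conjugation. This happens for arrangements containing MacLane's, and for the arrangements $\mathcal A^{\pm i}$ of [NY].
3. The combinatorics is that of Falk and Sturmfels.

*Proof of Main theorem 1.4.* (1) By Lemma 2.3(ii), an ordered homeomorphism would satisfy the hypotheses of Theorem 5.1 with $\epsilon=\zeta$ and $\epsilon'=\zeta^2$. But $\zeta^2\ne\zeta^{\pm1}$.

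(2) Suppose that $h:M(\mathcal A_\zeta)\to M(\mathcal A_{\zeta^2})$ is a homeomorphism. In each arrangement, $N$ contains one multiple point, $H_0$ contains four, and the other lines contain three. By Lemma 2.3, $h$ respects lines and induces an isomorphism of combinatorics.

This isomorphism sends $N$ to $N$, and hence $P_{01}$ to $P_{01}$. On the other nine lines it is multiplication of the indices by some $a$, by Lemma 1.2(i). Since it preserves $P_{01}$, we have $a=1$. Theorem 5.1 then gives $\zeta^2=\zeta^{\pm1}$, a contradiction.

(3) For $n\ge10$, add to $\mathcal F_\epsilon$ any $n-9$ lines through $P_{01}$ that contain no other singular point of $\mathcal F_\epsilon$. The added lines are exactly those with one multiple point. The proof of (2) applies without change.

For $n\le9$, use the classification. In its first two cases, the isotopy theorem and complex conjugation show that all realizations have the same topology. In the third case, $\mathcal F_\zeta$ and $\mathcal F_{\zeta^2}$ have the same union. $\square$

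## §6.- Classification of small arrangements

Main theorem 1.4(1) is the missing step in the following converse to the isotopy theorem.

**Theorem 6.1.** *Let $\mathcal A$ and $\mathcal A'$ be ordered arrangements. Assume one of the following:*

(a) *$\mathcal A$ has at most nine lines;*

(b) *$\mathcal A$ has ten lines, one of which contains at most two multiple points;*

(c) *$\mathcal A$ has ten lines and contains a Falk–Sturmfels arrangement.*

*Then there is an ordered homeomorphism from $\mathcal A$ to $\mathcal A'$ if and only if $\mathcal A$ is lattice isotopic to $\mathcal A'$ or to its complex conjugate.*

*Proof.* The condition is sufficient by the isotopy theorem. Conversely, suppose that there is an ordered homeomorphism. Then the two arrangements have the same ordered combinatorics.

In case (a), the classification leaves only the Falk–Sturmfels combinatorics to be considered. For it, Lemma 1.2(ii) and Main theorem 1.4(1) show that $\mathcal A$ and $\mathcal A'$ are projectively equivalent as ordered arrangements. They are lattice isotopic because $PGL_3(\mathbb C)$ is connected.

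In case (b), let $L$ be a line with at most two multiple points. In case (c), let $L$ be the line outside the Falk–Sturmfels subarrangement. Delete $L$ and the corresponding line of $\mathcal A'$. The same homeomorphism relates the two nine-line arrangements. By (a), after conjugating $\mathcal A'$ if necessary, they lie in the same connected component $\mathcal R$ of their realization space. By the classification and Lemma 1.2(ii), $\mathcal R$ is irreducible.

Consider the space of pairs consisting of a point of $\mathcal R$ and a tenth line through the singular points prescribed by the combinatorics of $\mathcal A$. It is a bundle of projective spaces over $\mathcal R$. In case (b) this holds because at most two points are prescribed. In case (c) it holds because $\mathcal R$ is a single orbit of $PGL_3(\mathbb C)$.

The realizations of the combinatorics of $\mathcal A$ lying over $\mathcal R$ form a Zariski open subset of this irreducible bundle. That subset is connected, and it contains both $\mathcal A$ and $\mathcal A'$. $\square$

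In particular, nine is the least number of lines for which the ordered combinatorics fails to determine the ordered topology.

The ordered ten-line pair of [ACCM] is obtained from $\mathcal F_\zeta$ and $\mathcal F_{\zeta^2}$ by adding the line $x=z$. That line makes the arrangement fibred over the pencil at $O$, and the pair was distinguished there by braid monodromy. Main theorem 1.4(1) shows that the difference is already present without it.

Finally, the device of [G1] for obtaining isomorphic fundamental groups can now be applied with only eleven lines.

**Corollary 6.2.** *There are two arrangements of eleven lines with the same combinatorics whose complements have isomorphic fundamental groups and are not homeomorphic.*

*Proof.* For $\epsilon=\zeta,\zeta^2$, add to $\mathcal F_\epsilon$ two general lines through a general point of $H_1$. Take $H_1$ as the line at infinity. The two new lines are parallel, and they meet the other eight affine lines in sixteen distinct points.

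The product theorem of Oka and Sakamoto [OS] concerns two affine plane curves of degrees $d_1,d_2$ meeting in $d_1d_2$ distinct points. It says that the group of the complement of their union is the product of the groups of their complements. So the fundamental group here is the product of $\pi_1(M(\mathcal F_\epsilon))$ and a free group of rank two. It does not depend on $\epsilon$, since $M(\mathcal F_\epsilon)$ does not.

The two new lines contain one multiple point each, and the others contain three or four. By Lemma 2.3, a homeomorphism of the complements would induce an isomorphism of combinatorics preserving the two new lines as a set. It would therefore preserve $H_1$, the third line through their common point. By Lemma 1.2(i) it would preserve all nine labels, contradicting Theorem 5.1. $\square$
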